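\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Quasineutral limit for cold ions]{A short proof of the quasineutral limit of the Euler--Poisson equation for cold ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pu and Guo proved that solutions of the pressureless Euler--Poisson equation for ions converge to solutions of the isothermal Euler equation, at the rate $\eps$ of the squared Debye length, on every compact subinterval of the lifespan of the limit. We give a short, self-contained proof. One linear energy estimate shows that the remainder is the fixed point of a contraction on the whole time interval. This gives existence, lifespan and rate together, with no nonlinear elliptic theory, no time derivative of the unknown potential and no continuation argument. The rate holds in $H^s(\R^d)$ for data in $H^{s+3}$, in every dimension and for every integer $s>d/2$.
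\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the pressureless Euler--Poisson equation on $\R^d$, $d\ge1$,
\begin{equation}\label{EP}
(EP)\quad
\begin{cases}
\pa_tn+\nabla\cdot(nu)=0,\\
\pa_tu+u\cdot\nabla u+\nabla\phi=0,\\
\eps\Delta\phi=e^\phi-n.
\end{cases}
\end{equation}
It describes cold ions of density $n$ and velocity $u$ moving in an electric potential $\phi$. The electrons have the Boltzmann density $e^\phi$, and $\eps\in(0,1]$ is the square of the scaled Debye length. Putting $\eps=0$ forces $\phi=\ln n$ and leaves the isothermal Euler equation
\begin{equation}\label{EQ}
(EQ)\quad
\begin{cases}
\pa_tn+\nabla\cdot(nu)=0,\\
\pa_tu+u\cdot\nabla u+\nabla\ln n=0.
\end{cases}
\end{equation}
Fix a smooth positive background $\tilde n$ whose gradient has compact support. When $d=1$, its limits at $\pm\infty$ may differ. Both systems are given the same initial data $(n_0^0,u_0^0)$, with
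\begin{equation}\label{IC}
n_0^0-\tilde n\in H^{s'},\qquad u_0^0\in H^{s'},\qquad \inf n_0^0>0.
\end{equation}
In the variables $(\ln n,u)$ the system \eqref{EQ} is symmetric hyperbolic, so the classical theory \cite{Kato75,Majda84} supplies the limit solution.

\begin{theorem}\label{thm1}
Assume \eqref{IC} with $s'>d/2+1$. Then \eqref{EQ} has a solution $(n^0,u^0)$ with these data on a maximal interval $[0,T)$, $0<T\le\infty$, such that
\[
(n^0-\tilde n,u^0)\in C([0,T);H^{s'})\cap C^1([0,T);H^{s'-1})
\]
and $\inf_{[0,T']\times\R^d}n^0>0$ for every $T'<T$.
\end{theorem}

Write $\phi^0=\ln n^0$, and let $\|\cdot\|_k$ be the norm of $H^k$. We prove the following form of the theorem of Pu and Guo \cite{PG}.

\begin{theorem}\label{thm}
Let $s>d/2$ be an integer, assume \eqref{IC} with $s'=s+3$, and let $(n^0,u^0)$ and $T$ be as in Theorem \ref{thm1}. For all small $\eps>0$, the system \eqref{EP} has a solution $(n^\eps,u^\eps,\phi^\eps)$ with initial data $(n_0^0,u_0^0)$ on an interval $[0,T^\eps)$, where
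\[
\liminf_{\eps\to0}T^\eps\ge T.
\]
The density $n^\eps$ is positive, and
\[
(n^1,u^1,\phi^1):=\eps^{-1}(n^\eps-n^0,\;u^\eps-u^0,\;\phi^\eps-\phi^0)
\]
belongs to $C([0,T^\eps);H^s\times H^{s+1}\times H^{s+2})$. For every $T'<T$ there is a constant $C$ such that, for all sufficiently small $\eps$,
\begin{equation}\label{main}
\sup_{[0,T']}\Big(\|n^1\|_s+\|u^1\|_s+\sqrt\eps\,\|u^1\|_{s+1}+\|\phi^1\|_s+\eps\|\phi^1\|_{s+2}\Big)\le C.
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{PG} is for $d\le3$, for $s'$ sufficiently large and for some $s<s'$. Here every integer $s'\ge[d/2]+4$ is allowed, with $s=s'-3$. The solution is classical as soon as $s>d/2+1$. The proof uses only the properties \eqref{limit} of the limit solution, and it applies without change on the torus.
\end{remark}

We now recall the earlier work. If the ions have a pressure, the fluid part of the system is symmetrizable. In that case the limit was justified by Cordier and Grenier \cite{CG00}; see \cite{GHR13} for domains with boundary and \cite{WY26} for expanding waves. The cold case is due to Pu and Guo \cite{PG}; see also \cite{Pu14}, and \cite{GP14} for the related KdV limit. Their proof combines a priori estimates of orders $s$ and $s+1$. In each of them the electric term is transformed by means of the continuity equation and the time derivative of the Poisson equation. This calls for further estimates on $\pa_tn^1$ and $\pa_t\phi^1$, and a continuity argument then extends a local solution.

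The work closest to ours in method is that of Lannes, Linares and Saut \cite{LLS13} on the long-wave, small-amplitude limit. They symmetrize the cold system by applying $e^\phi-\eps\Delta$ to the momentum equation, and our energy is an adaptation of theirs. Their symmetrizer depends on the unknown potential. That potential is constructed beforehand by sub- and supersolutions, and its time derivative enters their estimate.

The next section contains the proof of Theorem \ref{thm}. We write
\begin{equation}\label{expan}
n^\eps=n^0e^{\eps r},\qquad u^\eps=u^0+\eps v,\qquad\phi^\eps=\phi^0+\eps\psi,
\end{equation}
and measure $W=(r,v,\psi)$ in the norm
\begin{equation}\label{norm}
\tn{W}_k=\|r\|_k+\|v\|_{\eps,k}+\|\psi\|_k,\qquad
\|v\|_{\eps,k}=\|v\|_k+\sqrt\eps\,\|v\|_{k+1}.
\end{equation}
The weighted norm of the velocity is the one used in \cite{LLS13,PG}. Two observations shorten the proof.

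First, the symmetrizer can be frozen at the \emph{known} operator $n^0-\eps\Delta$. The resulting energy
\[
\int n^0r^2+n^0|v|^2+\eps|\nabla v|^2
\]
does not involve $\psi$. In its time derivative, the terms that would lose a derivative add up to $\nabla\cdot v$ times the left side of the Poisson equation; see \eqref{key}.

Second, the nonlinearity is of size $\sqrt\eps$ in the norm \eqref{norm}. The linear estimate therefore produces $W$ directly on all of $[0,T']$, and the nonlinear Poisson equation is solved by the same iteration. We use the classical scheme of a bound in a high norm and a contraction in a low norm \cite{Kato75,Majda84}. Applying it to a remainder is familiar from nonlinear geometric optics \cite{Gues93}.

Throughout, $\|\cdot\|=\|\cdot\|_0$ is the $L^2$ norm, $\int$ is the integral over $\R^d$, and $[\pa^\alpha,a]f=\pa^\alpha(af)-a\pa^\alpha f$. The standard product and transport estimates that we need are proved in the appendix.

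\section{Proof of Theorem \ref{thm}}

Fix $T'\in(0,T)$ and abbreviate $(N,U,\Phi)=(n^0,u^0,\phi^0)$. Theorem \ref{thm1} and the identity $\nabla\Phi=-\pa_tU-U\cdot\nabla U$ show that, on $[0,T']$,
\begin{equation}\label{limit}
N,\ N^{-1}\in L^\infty_{t,x},\qquad
\pa_tN,\ \nabla N,\ \nabla\Phi\in C_tH^{s+2},\qquad U\in C_tH^{s+3}.
\end{equation}
Constants $C$ depend only on $d$, $s$, $T'$ and these norms, and $\sup$ is taken over $t\in[0,T']$. Let $Y^k$ be the space of bounded maps $[0,T']\to H^k$ that are continuous into $L^2$. By interpolation, such maps are continuous into $H^{k-1}$.

Substitute \eqref{expan} into \eqref{EP}, with the continuity equation in the form $(\pa_t+u\cdot\nabla)\ln n+\nabla\cdot u=0$, and subtract \eqref{EQ}. With
\[
R(z)=\eps^{-3/2}(e^{\eps z}-1-\eps z),
\]
we obtain the remainder system
\begin{equation}\label{rem}
(R_\eps)\quad
\begin{cases}
\pa_tr+(U+\eps v)\cdot\nabla r+\nabla\cdot v+v\cdot\nabla\Phi=0,\\
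\pa_tv+(U+\eps v)\cdot\nabla v+\nabla\psi+v\cdot\nabla U=0,\\
N(\psi-r)-\eps\Delta\psi=\Delta\Phi+\sqrt\eps\,N\big(R(r)-R(\psi)\big),
\end{cases}
\end{equation}
with $r=v=0$ at $t=0$.

\subsection{Estimates for $R$}

\begin{lemma}\label{lemR}
If $\|z\|_s,\|z'\|_s\le K$ and $\eps K\le1$, then
\[
\|R(z)\|_s\le C\sqrt\eps\,K^2,\qquad
\|R(z)-R(z')\|\le C\sqrt\eps\,K\|z-z'\|.
\]
\end{lemma}

\begin{proof}
The first bound follows from $R(z)=\sqrt\eps\,z^2\sum_{j\ge0}(\eps z)^j/(j+2)!$, because $H^s$ is an algebra. For the second, $|z|,|z'|\le CK$ pointwise, and on that range $|R'(y)|=\eps^{-1/2}|e^{\eps y}-1|\le C\sqrt\eps\,K$.
\end{proof}

\subsection{Elliptic estimates}

\begin{lemma}\label{lemL}
For $0\le k\le s$, the operator $L=N(t)-\eps\Delta$ is an isomorphism from $H^{k+2}$ onto $H^k$. Its inverse is norm-continuous in $t$, and
\begin{equation}\label{ell}
\|\psi\|_k+\eps\|\psi\|_{k+2}\le C\|L\psi\|_k.
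\end{equation}
\end{lemma}

\begin{proof}
For $w\in H^k$, the Lax--Milgram theorem gives a unique $\psi\in H^1$ with $L\psi=w$. Repeated use of $\eps\Delta\psi=N\psi-w$ shows that $\psi\in H^{k+2}$. For $|\alpha|=j\le k$, test
\[
L\pa^\alpha\psi=\pa^\alpha w-[\pa^\alpha,N]\psi
\]
against $\pa^\alpha\psi$. By \eqref{comm0}, this gives $\|\pa^\alpha\psi\|\le C(\|w\|_j+\|\psi\|_{j-1})$, where the last term is absent if $j=0$. Induction on $j$ bounds $\|\psi\|_k$, and the equation then bounds $\eps\|\Delta\psi\|_k$. Finally, $L$ is norm-continuous in $t$ by \eqref{limit} and \eqref{prodk}, and hence so is $L^{-1}$.
\end{proof}

\subsection{Weighted estimates for the linear system}

Given a vector field $b$, put $D=\pa_t+b\cdot\nabla$ and consider
\begin{equation}\label{lin}
\begin{cases}
Dr+\nabla\cdot v+v\cdot\nabla\Phi=f,\\
Dv+\nabla\psi+v\cdot\nabla U=g,\\
N(\psi-r)-\eps\Delta\psi=h+\sqrt\eps\,q,
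\end{cases}
\qquad r=v=0\ \text{ at }t=0.
\end{equation}

\begin{proposition}\label{prop}
Let $0\le k\le s$, and let $b\in Y^{s+1}$ satisfy $\sup\|b-U\|_{s+1}\le1$. For $f,q\in Y^k$ and $g,h\in Y^{k+1}$, the system \eqref{lin} has a unique solution $W=(r,v,\psi)$ with $(r,v)\in C([0,T'];H^k\times H^{k+1})$ and $\psi\in Y^{k+2}$. It satisfies
\begin{equation}\label{est}
\sup\tn{W}_k\le C_0S,\qquad
S=\sup\big(\|f\|_k+\|g\|_{\eps,k}+\|h\|_{k+1}+\|q\|_k\big),
\end{equation}
where $C_0$ does not depend on $\eps$, $b$ or the sources.
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} The third equation says that
\begin{equation}\label{psi}
\psi=L^{-1}(Nr+h+\sqrt\eps\,q).
\end{equation}
After eliminating $\psi$, the pair $Z=(r,v)$ must solve $DZ=A(t)Z+Z_*$. Here $Z_*\in L^\infty_t(H^k\times H^{k+1})$ is given, and
\[
A(t)Z=-\big(\nabla\cdot v+v\cdot\nabla\Phi,\ \nabla L^{-1}(Nr)+v\cdot\nabla U\big).
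\]
For fixed $\eps$, Lemmas \ref{lemL} and \ref{lemA1} show that $A(t)$ is bounded on $H^k\times H^{k+1}$, uniformly in $t$. Let $\mathcal T$ be the solution operator of the transport equation in Lemma \ref{lemA2}(b). The problem becomes $Z=\mathcal TAZ+\mathcal TZ_*$, and $(\mathcal TA)^m$ has norm at most $(C_\eps T')^m/m!$ on $C([0,T'];H^k\times H^{k+1})$. The Neumann series therefore gives a unique solution. By \eqref{psi}, $\psi\in Y^{k+2}$.

\smallskip
\emph{The estimate.} For $|\alpha|\le k$, write $(r_\alpha,v_\alpha,\psi_\alpha)=\pa^\alpha W$ and set
\[
E_\alpha=\int Nr_\alpha^2+N|v_\alpha|^2+\eps|\nabla v_\alpha|^2,\qquad E=\sum_{|\alpha|\le k}E_\alpha.
\]
Then $E$ is equivalent to $\|r\|_k^2+\|v\|_{\eps,k}^2$, uniformly in $\eps$. Together with \eqref{ell} and \eqref{psi}, this gives
\begin{equation}\label{coer}
\tn{W}_k^2\le C(E+S^2).
\end{equation}
Applying $\pa^\alpha$ to \eqref{lin}, we find
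\begin{equation}\label{lina}
\begin{cases}
Dr_\alpha+\nabla\cdot v_\alpha=F,\\
Dv_\alpha+\nabla\psi_\alpha=G,\\
N(\psi_\alpha-r_\alpha)-\eps\Delta\psi_\alpha=P+\sqrt\eps\,\pa^\alpha q,
\end{cases}
\end{equation}
where
\begin{align*}
F&=\pa^\alpha(f-v\cdot\nabla\Phi)-[\pa^\alpha,b]\cdot\nabla r,\\
G&=\pa^\alpha(g-v\cdot\nabla U)-[\pa^\alpha,b]\cdot\nabla v,\\
P&=\pa^\alpha h-[\pa^\alpha,N](\psi-r).
\end{align*}
Use \eqref{comm0} for the $L^2$ norms of the commutators and \eqref{comm1} for their $H^1$ norms. Since $\nabla\Phi$ and $\nabla U$ are multipliers on $H^k$ and $H^{k+1}$, we obtain
\begin{equation}\label{FGP}
\|F\|+\|G\|_{\eps,0}+\|P\|_1\le C(\tn{W}_k+S).
\end{equation}
The second equation of \eqref{lina} also gives
\[
D\pa_iv_\alpha+\pa_i\nabla\psi_\alpha=\pa_iG-\pa_ib\cdot\nabla v_\alpha.
\]
We may thus apply Lemma \ref{lemA2}(a) to $\sqrt N\,r_\alpha$, $\sqrt N\,v_\alpha$ and $\sqrt\eps\,\pa_iv_\alpha$. As $DN$ and $\nabla b$ are bounded, the result is
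\[
\frac12\frac{d}{dt}E_\alpha\le I+C\big(E_\alpha+\|F\|^2+\|G\|_{\eps,0}^2\big),
\]
where
\[
I=-\int\big(Nr_\alpha\nabla\cdot v_\alpha+Nv_\alpha\cdot\nabla\psi_\alpha+\eps\nabla v_\alpha:\nabla^2\psi_\alpha\big).
\]
Since $v_\alpha\in H^1$ and $\psi_\alpha\in H^2$, we have $\int\nabla v_\alpha:\nabla^2\psi_\alpha=\int(\nabla\cdot v_\alpha)\Delta\psi_\alpha$. Integrating the middle term of $I$ by parts and using the third equation of \eqref{lina}, we get
\begin{equation}\label{key}
\begin{split}
I&=\int\big(N(\psi_\alpha-r_\alpha)-\eps\Delta\psi_\alpha\big)\nabla\cdot v_\alpha+\int\psi_\alpha\nabla N\cdot v_\alpha\\
&=\int(\psi_\alpha\nabla N-\nabla P)\cdot v_\alpha+\int\pa^\alpha q\,\big(\sqrt\eps\,\nabla\cdot v_\alpha\big).
\end{split}
\end{equation}
By \eqref{FGP}, it follows that $|I|\le C(\tn{W}_k+S)^2$. Summing over $\alpha$ and using \eqref{coer}, we arrive at
\[
\frac{d}{dt}E\le C(E+S^2),\qquad E(0)=0.
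\]
Gronwall's lemma and \eqref{coer} now give \eqref{est}.
\end{proof}

\subsection{End of proof of Theorem \ref{thm}}

Let $C_0$ be a constant for which \eqref{est} holds with $k=0$ and with $k=s$. Put
\[
K=1+C_0\sup\|\Delta\Phi\|_{s+1},
\]
which is finite by \eqref{limit}, and assume that $\sqrt\eps\,K\le1$. The set
\[
B=\big\{W\in Y^s\times Y^{s+1}\times Y^s:\ \sup\tn{W}_s\le K\big\}
\]
is complete for the distance $\sup\tn{W_1-W_2}_0$, because the norm $\tn{\cdot}_s$ is weakly lower semicontinuous. For $\bar W=(\bar r,\bar v,\bar\psi)\in B$, let $\Gamma\bar W$ be the solution of \eqref{lin} with
\[
b=U+\eps\bar v,\qquad f=0,\qquad g=0,\qquad h=\Delta\Phi,\qquad q=N\big(R(\bar r)-R(\bar\psi)\big).
\]
Proposition \ref{prop} applies, since $\|\eps\bar v\|_{s+1}\le\sqrt\eps\,K\le1$ and $q\in Y^s$ by Lemma \ref{lemR}. A fixed point of $\Gamma$ solves \eqref{rem}.

\smallskip
\emph{$\Gamma$ maps $B$ into itself.} By \eqref{est} with $k=s$ and Lemma \ref{lemR},
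\[
\sup\tn{\Gamma\bar W}_s\le K-1+C\sqrt\eps\,K^2,
\]
and the right side is at most $K$ for small $\eps$.

\smallskip
\emph{$\Gamma$ is a contraction.} Let $W_i=\Gamma\bar W_i$ for $i=1,2$, and let $\delta=\sup\tn{\bar W_1-\bar W_2}_0$. The difference $W_1-W_2$ solves \eqref{lin} with $b=U+\eps\bar v_1$ and
\[
(f,g)=-\eps(\bar v_1-\bar v_2)\cdot\nabla(r_2,v_2),\qquad h=0,\qquad q=q_1-q_2.
\]
Here $\eps\|\bar v_1-\bar v_2\|_1\le\sqrt\eps\,\delta$. We use \eqref{prod0} with $i=1$ for the $L^2$ norms of $f$ and $g$, and \eqref{prodk} with $k=1$ for the $H^1$ norm of $g$. They show that $f\in Y^0$, that $g\in Y^1$, and that
\[
\|f\|+\|g\|_{\eps,0}\le C\eps\|\bar v_1-\bar v_2\|_1\big(\|r_2\|_s+\|v_2\|_{\eps,s}\big)\le C\sqrt\eps\,K\delta.
\]
Lemma \ref{lemR} gives $\|q\|\le C\sqrt\eps\,K\delta$ as well. By \eqref{est} with $k=0$,
\[
\sup\tn{W_1-W_2}_0\le C\sqrt\eps\,K\delta,
\]
and the right side is at most $\delta/2$ for small $\eps$.

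\smallskip
\emph{Conclusion.} There is thus a number $\eps_1(T')>0$ such that, for $\eps<\eps_1(T')$, the iterates $\Gamma^m0$ converge to a solution $W\in B$ of \eqref{rem}. By Proposition \ref{prop}, $(r,v)\in C_t(H^s\times H^{s+1})$ and $\psi\in Y^{s+2}\subset C_tH^s$. Hence
\[
L\psi=Nr+\Delta\Phi+\sqrt\eps\,N\big(R(r)-R(\psi)\big)
\]
is continuous in $H^s$, and it is bounded there uniformly in $\eps$. Lemma \ref{lemL} shows that $\psi\in C_tH^{s+2}$ and that $\eps\|\psi\|_{s+2}$ is uniformly bounded. The formulas \eqref{expan} now define a solution of \eqref{EP} on $[0,T']$ with positive density and with the required data. For this solution
\[
n^1=N\big(r+\sqrt\eps\,R(r)\big),\qquad u^1=v,\qquad\phi^1=\psi,
\]
so \eqref{main} holds.

Finally, by the uniqueness in Proposition \ref{prop}, the iterates $\Gamma^m0$ built for two values of $T'$ agree on the shorter interval, and so do their limits. These limits therefore define one solution on $[0,T^\eps)$, where
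\[
T^\eps=\sup\{T'<T:\ \eps<\eps_1(T')\}.
\]
Since $\eps_1(T')>0$ for every $T'<T$, we have $\liminf_{\eps\to0}T^\eps\ge T$. \qed

\appendix

\section{Commutator and transport estimates}

Both lemmas below are classical; see for instance \cite[Chapters 2 and 3]{BCD11}. As before, $s>d/2$ is an integer.

\begin{lemma}\label{lemA1}
The following estimates hold:
\begin{align}
\|fg\|&\le C\|f\|_i\|g\|_{s-i},&&0\le i\le s,\label{prod0}\\
\|fg\|_k&\le C\|f\|_s\|g\|_k,&&0\le k\le s,\label{prodk}\\
\|[\pa^\alpha,a]f\|&\le C\|\nabla a\|_s\|f\|_{|\alpha|-1},&&1\le|\alpha|\le s+1,\label{comm0}\\
\|[\pa^\alpha,a]f\|_1&\le C\|\nabla a\|_s\|f\|_{|\alpha|},&&0\le|\alpha|\le s.\label{comm1}
\end{align}
In particular, a bounded function $a$ with $\nabla a\in H^s$ is a multiplier on $H^k$ for $0\le k\le s+1$.
\end{lemma}

\begin{proof}
Let $\frac1p=\frac12+\frac{i}{2s}$ and $\frac1m=\frac12+\frac{s-i}{2s}$. Since $(1+|\xi|)^{-2s}$ is integrable, H\"older's inequality gives $\|\hat f\|_{L^p}\le C\|f\|_i$ and $\|\hat g\|_{L^m}\le C\|g\|_{s-i}$. As $\frac1p+\frac1m=\frac32$, Young's inequality for $\hat f*\hat g$ proves \eqref{prod0}.

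For \eqref{prodk}, apply \eqref{prod0} with $i=s-|\beta|$ to each Leibniz term $\pa^\beta f\,\pa^{\alpha-\beta}g$. For \eqref{comm0}, apply it with $i=s+1-|\beta|$ to each term $\pa^\beta a\,\pa^{\alpha-\beta}f$ with $\beta\ne0$. Finally, \eqref{comm1} follows from \eqref{comm0} and the identity
\[
\pa_j[\pa^\alpha,a]f=[\pa_j\pa^\alpha,a]f-(\pa_ja)\pa^\alpha f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemA2}
Let $b\in Y^{s+1}$ and $D=\pa_t+b\cdot\nabla$.
\begin{enumerate}
\item[(a)] If $z$ and $Dz$ belong to $L^\infty(0,T';L^2)$, then $z\in C([0,T'];L^2)$, and $\|z\|^2$ is absolutely continuous with
\[
\frac{d}{dt}\|z\|^2=\int2z\,Dz+(\nabla\cdot b)z^2.
\]
\item[(b)] If $0\le j\le s+1$ and $F\in L^\infty(0,T';H^j)$, then the problem $Dz=F$, $z(0)=0$ has a unique solution $z=\mathcal TF\in C([0,T'];H^j)$. It satisfies
\[
\|z(t)\|_j\le C\int_0^t\|F(\tau)\|_j\,d\tau,
\]
where $C$ depends only on $d$, $s$, $T'$ and $\sup\|b\|_{s+1}$.
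\end{enumerate}
\end{lemma}

\begin{proof}
The field $b$ is bounded and uniformly Lipschitz in $x$. Its flow $X$ is therefore bi-Lipschitz, and its Jacobian $J$ satisfies $\pa_tJ=J\,(\nabla\cdot b)\circ X$. Changing variables in the weak formulation gives $\pa_t(z\circ X)=(Dz)\circ X$, so $z\circ X$ is Lipschitz in time with values in $L^2$. Composition with $X(t)^{-1}$ is strongly continuous on $L^2$, which gives the continuity of $z$. The identity in (a) follows by differentiating $\|z\|^2=\int(z\circ X)^2J$.

For (b), first mollify $b$ and $F$ in $x$ and solve along the characteristics. For $|\alpha|\le j$, apply (a) to
\[
D\pa^\alpha z=\pa^\alpha F-[\pa^\alpha,b]\cdot\nabla z.
\]
By \eqref{comm0} and Gronwall's lemma, the stated bound holds uniformly in the mollification. A weak-$*$ limit solves the original problem and obeys the same bound. Applying (a) to this limit shows that each $\pa^\alpha z$ is continuous in $L^2$. Uniqueness also follows from (a).
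\end{proof}

\end{document}
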